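\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\def\mn{\bigskip\noindent}

\newtheorem{Theo}{Theorem}
\newtheorem{Cor}[Theo]{Corollary}
\newtheorem{Lemma}[Theo]{Lemma}

\begin{document}
\title{One weight function for the contact process\\ with mutations on a tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the contact process with mutations, pathogens spread to vacant neighboring sites at rate $\lambda$, each newborn founds a new type with probability $r$, and each type is wiped out as a whole at rate $1$. Liggett, Schinazi and Schweinsberg (2008) gave conditions for survival and for extinction on a homogeneous tree, using two couplings, two Galton-Watson trees and a Lyapunov function. We derive all three parts of their main theorem from one formula for the drift of one weight function. The proof is short and self-contained, and it improves the bounds on both sides.
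\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{{\it Key words and phrases}: contact process, mutation, homogeneous tree, Lyapunov function}
\footnotetext{{\it Mathematics Subject Classification}: 60K35}}

\section{Introduction}

Schinazi and Schweinsberg (2008) proposed the following model of a pathogen that may escape the immune system by mutating. Fix $\lambda>0$ and $r\in[0,1]$. Each site of a graph is vacant or holds one pathogen, and each pathogen has a type. A pathogen places an offspring on each vacant neighboring site at rate $\lambda$. The offspring has a type never seen before with probability $r$, and otherwise inherits the type of its parent. Each type is detected at rate $1$, independently of the others, and detection removes every pathogen of that type. When $r=1$ and the initial types are distinct, this is the basic contact process.

Liggett, Schinazi and Schweinsberg (2008), cited below as LSS, studied the model on the tree $T_d$ whose vertices all have degree $d+1$. Their main theorem, restated here as Corollary \ref{LSS}, describes three regimes: survival for every $r>0$, extinction, and a phase transition in $r$. Each regime has its own proof. The first compares the process with one in which no site is reused, and shows that the types of that process form a Galton-Watson tree. The second uses another coupling and another Galton-Watson tree. Both couplings need care, because the process is not monotone. The third uses a Lyapunov function. We know of no later proof. Lopes and Rold\'an-Correa (2025), who treat a variant of the model, quote the bounds of LSS for comparison.

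Our proof uses no coupling and no branching process of types. It builds on Theorem 2.2 of Pemantle (1992), who bounded the critical value of the basic contact process on $T_d$ from both sides with a linear combination of the numbers of occupied sites and of occupied components. The counting in Lemma \ref{count} is essentially his. For their third regime, LSS replaced the number of sites by the number of types, which cannot drop by more than one at a time. From them we take the idea of counting types, and that of truncating upward jumps before forming an exponential supermartingale.

The new step is to keep the number of pathogens in the weight as well, with the contribution of each type leveling off slowly as the type grows. This bounds the loss when a type dies, at an arbitrarily small cost in drift. A single estimate, made one type at a time, then gives survival in both the first and the third regime. Without the leveling off, the same weight gives extinction.

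Section 2 states the result and deduces the theorem of LSS from it. The drift is computed in Section 3 and applied in Sections 4 and 5. We do not revisit the results of LSS on weak survival or on comparison with the basic contact process.

\section{Phase transitions}

Throughout, the process runs on $T_d$ with $d\geq2$ and starts from one pathogen. The pathogens {\it die out} if almost surely none is left after some finite time, and they {\it survive} otherwise. Put
$$\kappa=1+\frac{(d+1)\lambda}{2}.$$

\begin{Theo}\label{main}
For the contact process with mutations on $T_d$, the following hold.
\begin{enumerate}
\item The pathogens die out if $\lambda(d-1+r)\leq1$.
\item The pathogens survive if $r>0$ and $\lambda(d-1+r/\kappa)>1$.
\end{enumerate}
\end{Theo}

\noindent The two parts are proved in Sections 4 and 5. They contain Theorem 1 of LSS, which is the next statement.

\begin{Cor}\label{LSS}
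For the same process, the following hold.
\begin{enumerate}
\item For $\lambda>\frac1{d-1}$, there is survival for every $r>0$.
\item For $\lambda\leq\frac1{d-1+2r}$, there is extinction. This covers every $r$ when $\lambda\leq\frac1{d+1}$.
\item For $\frac{1-d+\sqrt{(d-1)(7+9d)}}{2(d^2-1)}<\lambda<\frac1{d-1}$, there is extinction for all $r$ near $0$ and survival for all $r$ near $1$.
\end{enumerate}
\end{Cor}

\begin{proof}
Parts 1 and 2 are immediate. In part 3, the upper bound on $\lambda$ gives $\lambda(d-1+r)\leq1$ for small $r$. The lower bound says that $(d^2-1)\lambda^2+(d-1)\lambda-2>0$, which rearranges to $\lambda(d-1+1/\kappa)>1$. Hence $\lambda(d-1+r/\kappa)>1$ for $r$ near $1$.
\end{proof}

Theorem \ref{main} gives somewhat more. It replaces $2r$ by $r$ in the extinction bound, and it yields survival for every $r>0$ at the endpoint $\lambda=1/(d-1)$. It also improves Theorem 11 of LSS, whose condition for survival can be written as $r\lambda(d-1+1/\kappa)>1$. At $r=1$ it reduces to the two bounds of Pemantle (1992).

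\section{A weight function and its drift}

A state is a finite set $A$ of occupied sites, partitioned into types $A^1,\dots,A^N$. A type starts at one site, grows by adding neighbors and disappears all at once, so each $A^i$ is connected. We consider only states with this property. The total jump rate satisfies
\begin{equation}\label{rate}
q(A)\leq N+(d+1)\lambda|A|\leq2\kappa|A|.
\end{equation}
Since this bound is linear and $|A|$ increases by at most one at a jump, the process does not explode. Let $X_0,X_1,\dots$ be its jump chain, with $\emptyset$ absorbing. The pathogens die out exactly when this chain reaches $\emptyset$ almost surely.

Write $C$ for the number of connected components of $A$, and $n_i=|A^i|$. Among the edges leaving $A^i$, let $b_i$ lead to vacant sites and $j_i$ to occupied sites. Let $\partial A$ be the set of vacant sites adjacent to $A$, and let $k_y$ be the number of occupied neighbors of $y\in\partial A$.

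\begin{Lemma}\label{count}
In every state,
$$b_i+j_i=(d-1)n_i+2,\qquad \sum_i(2-j_i)=2C,\qquad \sum_{y\in\partial A}k_y(k_y-1)\leq(d+1)C.$$
\end{Lemma}

\begin{proof}
In a tree, a set of $n$ sites with $c$ components spans $n-c$ edges. Thus $(d+1)n_i-2(n_i-1)$ edges leave $A^i$, which is the first identity. Of the $|A|-C$ edges spanned by $A$, exactly $|A|-N$ lie within types. Each of the other $N-C$ is counted twice in $\sum_ij_i$, which gives the second identity. Finally, $A\cup\partial A$ spans at least $|A|-C+\sum_yk_y$ edges and at most $|A|+|\partial A|$. So $\sum_y(k_y-1)\leq C$, and the inequality follows from $1\leq k_y\leq d+1$.
\end{proof}

Given $a>0$ and a sequence $1=w_0\geq w_1\geq\dots\geq0$, define
$$\phi(n)=w_0+\dots+w_{n-1},\qquad f(A)=\sum_i\phi(n_i)+a(N+C).$$
The death of type $i$ removes $n_i$ sites and $n_i-1+j_i$ edges from $A$, so it changes $C$ by $j_i-1$. A birth at $y$ adds one site and $k_y$ edges, so it changes $C$ by $1-k_y$. The transitions therefore act on $f$ as follows, where $x\in A^i$ and $y$ is a vacant neighbor of $x$.
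$$
\begin{array}{l|c|l}
\text{transition}&\text{rate}&\text{change in }f\\ \hline
\text{type $i$ dies}&1&aj_i-\phi(n_i)-2a\\
\text{$x$ gives birth on $y$, with mutation}&\lambda r&1+a-a(k_y-1)\\
\text{$x$ gives birth on $y$, without mutation}&\lambda(1-r)&w_{n_i}-a(k_y-1)
\end{array}
$$

For each transition, let $\Delta$ be the entry in the last column, except that for a death we replace $aj_i$ by $aw_{n_i}j_i$. Then $\Delta$ is at most the change in $f$, with equality if $w_n=1$ for all $n$. Let $D(A)$ be the sum over all transitions of the rate times $\Delta$. Births on $y$ occur at total rate $\lambda k_y$, so
\begin{equation}\label{drift}
D(A)=\sum_i\Big(\lambda\big[r(1+a)+(1-r)w_{n_i}\big]b_i+aw_{n_i}j_i-\phi(n_i)-2a\Big)-a\lambda\sum_{y\in\partial A}k_y(k_y-1).
\end{equation}
For a step of the jump chain from $A\neq\emptyset$, the mean of $\Delta$ is $D(A)/q(A)$.

\section{Proof of Theorem 1.1}

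Take $w_n=1$ for all $n$, so that $\phi(n)=n$, and take $a=\lambda/(1-\lambda r)$. Then $\lambda(1+ar)=a$, and the hypothesis gives $a>0$ and $(d-1)a\leq1$. Dropping the last sum in (\ref{drift}) and using Lemma \ref{count},
$$D(A)\leq\sum_i\big(a(b_i+j_i-2)-n_i\big)=\big((d-1)a-1\big)|A|\leq0.$$
So $f(X_m)$ is a nonnegative supermartingale, and its paths are almost surely bounded. Since $|A|\leq f(A)$, the same is true of $|X_m|$.

When $1\leq|A|\leq K$, the next jump is a death with probability at least $1/(2\kappa K)$ by (\ref{rate}). From such a state, the chain thus reaches $\emptyset$ within $K$ steps with probability at least $(2\kappa K)^{-K}$. Hence, for each $K$, it has probability zero of staying in $\{1\leq|A|\leq K\}$ forever. It follows that the chain reaches $\emptyset$ almost surely. \qed

\section{Proof of Theorem 1.2}

Positive drift will imply survival once $\Delta$ is bounded, so we let $w_n$ decrease to zero. The decrease must be slow, because a type of size $n$ loses $\phi(n)$ when it dies but gains from unmutated births only in proportion to about $nw_n$.

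Since $\kappa>\lambda$, we may take $a=\lambda/(\kappa-\lambda r)>0$. Put $u=a\kappa$. Then
$$\lambda(1+ar)=u,\qquad a\lambda(d+1)=2(u-a),$$
and the hypothesis $\lambda(d-1+r/\kappa)>1$ is equivalent to $(d-1)u>1$. As $r>0$, the constants
$$c=\min\{\lambda r,\,u-a\},\qquad \epsilon=\tfrac12\min\{(d-1)u-1,\,(d-1)c\},\qquad \delta=\frac{\epsilon}{1+2u}$$
are positive. Choose $w_0=1$ and
$$w_n=\max\Big\{0,\;1-\delta\Big(1+\frac12+\dots+\frac1n\Big)\Big\},\qquad n\geq1.$$
Then $0\leq w_{k-1}-w_k\leq\delta/k$, and therefore
\begin{equation}\label{slow}
1-w_n\leq\delta n,\qquad \phi(n)-nw_n=\sum_{k=1}^nk(w_{k-1}-w_k)\leq\delta n.
\end{equation}

\begin{Lemma}\label{positive}
With these choices, $D(A)\geq\epsilon|A|$ in every state.
\end{Lemma}

\begin{proof}
By Lemma \ref{count},
$$a\lambda\sum_{y\in\partial A}k_y(k_y-1)\leq2(u-a)C=(u-a)\sum_i(2-j_i).$$
Inserting this in (\ref{drift}) gives $D(A)\geq\sum_iD_i$, where, with $n=n_i$ and $w=w_{n_i}$,
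$$D_i=\lambda\big[r(1+a)+(1-r)w\big]\,b_i+\big[u-a+aw\big]\,j_i-\phi(n)-2u.$$
The coefficients of $b_i$ and $j_i$ are affine in $w\in[0,1]$. Each equals $u$ at $w=1$ and is at least $c$ at $w=0$, so each is at least $uw+c(1-w)$. Using $b_i+j_i=(d-1)n+2$ and (\ref{slow}), we get
\begin{align*}
D_i&\geq\big[uw+c(1-w)\big]\big[(d-1)n+2\big]-nw-\delta n-2u\\
&\geq\big[\big((d-1)u-1\big)w+(d-1)c(1-w)\big]n-\delta n-2u(1-w)\\
&\geq2\epsilon n-\delta n-2u\delta n=\epsilon n.
\end{align*}
Summing over $i$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem 1.2]
The harmonic series diverges, so there is a $K$ with $w_n=0$ for all $n\geq K$. Then $\phi\leq K$, and $w_{n_i}j_i\leq(d-1)K+2$ by Lemma \ref{count}. Also $k_y\leq d+1$. So there is a constant $M$ such that $|\Delta|\leq M$ for every transition from every state.

By Lemma \ref{positive} and (\ref{rate}), the mean of $\Delta$ for a step from any $A\neq\emptyset$ is at least $\eta=\epsilon/(2\kappa)$. In particular $\eta\leq M$. Set $\theta=\eta/M^2$, so that $|\theta\Delta|\leq1$. Since $e^z\leq1+z+z^2$ for $|z|\leq1$,
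$$E\big[e^{-\theta(f(X_{m+1})-f(X_m))}\,\big|\,X_m=A\big]\leq E\big[e^{-\theta\Delta}\,\big|\,X_m=A\big]\leq1-\theta\eta+\theta^2M^2=1.$$
Thus $e^{-\theta f(X_m)}$ is a supermartingale. As $f(\emptyset)=0$ and $f(X_0)=1+2a$,
$$P(X_m=\emptyset)\leq E\big[e^{-\theta f(X_m)}\big]\leq e^{-\theta(1+2a)}<1$$
for every $m$. Letting $m\to\infty$ shows that the pathogens survive.
\end{proof}

\bigskip
\begin{center}
{\bf {\Large References}}
\end{center}

\mn T. M. Liggett, R. B. Schinazi and J. Schweinsberg (2008). A contact process with mutations on a tree. {\it Stochastic Process. Appl.}, {\bf 118}, 319--332. Theorem numbers refer to the December 2006 preprint, arXiv:math/0612564.

\mn F. Lopes and A. Rold\'an-Correa (2025). A contact process with stronger mutations on trees. Preprint, arXiv:2509.08112.

\mn R. Pemantle (1992). The contact process on trees. {\it Ann. Probab.}, {\bf 20}, 2089--2116.

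\mn R. B. Schinazi and J. Schweinsberg (2008). Spatial and non-spatial stochastic models for immune response. {\it Markov Process. Related Fields}, {\bf 14}, 255--276.

\end{document}
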